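# Minimax entropy estimation for linear processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\{X_t\}$ be a linear process in $\mathbb R^d$ with marginal density $f$. Suppose that its coefficients are $O(j^{-\beta})$ and that its innovations have $p$ moments and smoothness $s$. We find the minimax rates for estimating the Shannon entropy of $f$ and the quadratic functional $\int f^2$, under short or long memory and finite or infinite variance. In both problems dependence enters through the single exponent
$$\kappa=\min\Big\{2(s\wedge1)\Big(\beta-\frac1{p\wedge2}\Big),\ 1-\frac1{p\beta}\Big\}.$$
For the Shannon entropy the rate is $n^{-1/2}+n^{-\kappa}+n^{-\gamma}$ up to logarithms, where $1/\gamma=1+d/(2s)+d/p$. One estimator attains it for all parameter values, and is root-$n$ asymptotically normal when $\kappa\wedge\gamma>1/2$. For $\int f^2$ the rate is $n^{-1/2}+n^{-\kappa}+n^{-4s/(4s+d)}$, with no logarithmic gap unless $\kappa=1/2$. We also give an adaptive bandwidth for the kernel estimator, which answers a question of Sang, Sang and Xu (2018).

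**Keywords:** linear process, Shannon entropy, quadratic functional, minimax rate, adaptive estimation, long memory

## 1 Introduction

Two standard measures of the uncertainty in a density $f$ on $\mathbb R^d$ are the Shannon entropy $S(f)=-\int f\ln f$ and the quadratic Rényi entropy $R(f)=-\ln Q(f)$, where $Q(f)=\int f^2$. Much is known about their estimation from independent data. For $Q(f)$ there are optimal rates [Bickel and Ritov (1988); Birgé and Massart (1995)] and adaptive estimators [Efromovich and Low (1996); Laurent (2005); Giné and Nickl (2008)]. For $S(f)$ there are efficient nearest-neighbor estimators [Berrett, Samworth and Yuan (2019)] and minimax rates over Lipschitz balls [Han, Jiao, Weissman and Wu (2020)].

Here the observations $X_1,\dots,X_n$ come from a linear process
$$X_t=\varepsilon_t+\sum_{j=1}^\infty a_j\varepsilon_{t-j},\tag{1}$$
where the $a_j$ are $d\times d$ matrices and the $\varepsilon_t$ are i.i.d. with density $g$. Both $\{a_j\}$ and $g$ are unknown, and $f$ is the density of $X_t$.

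Sang, Sang and Xu (2018) proved error bounds and a central limit theorem for the kernel estimator of $Q(f)$ under short memory. They left the adaptive choice of the bandwidth open. Xiong and Xu (2024) improved their bounds, and Liu and Xu (2022) studied the same estimator under long memory and infinite variance. For $S(f)$, Fortune and Sang (2020) proved consistency under short memory and asked about long memory. Young and Dunson (2019) bounded the bias of the nearest-neighbor estimator for stationary sequences. These papers analyze particular estimators. They do not determine how accurately the entropy of a linear process can be estimated, or when dependence makes the problem harder.

We answer these two questions. Dependence adds the term $n^{-\kappa}$ to the rate for independent data, and no estimator can avoid it. The exponents $2\beta-1$ and $1-1/(p\beta)$ are familiar from limit theorems for partial sums [Ho and Hsing (1997); Surgailis (2002, 2004)]. Here they appear as lower bounds for all estimators. When $s<1$ memory also interacts with roughness, and the rate can deteriorate even for summable coefficients.

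As in Wu and Mielniczuk (2002), we first separate a martingale from the average of the one-step conditional densities. We then use the fact that the conditional density of $X_t$ given the remote past is a random translate of a fixed density, so its entropy is not random. As a result, the conditional mean of the influence function equals a constant plus or minus a divergence from $f$. This gives a second-order cancellation without differentiating $g$ and without regular variation of the $a_j$. The lower bounds use rare large innovations and a hidden autoregression with a root near one.

We write $x\lesssim y$ if $x\le Cy$, and $x\asymp y$ if also $y\lesssim x$. Constants $c,C$ depend only on the parameters of the class and of the estimator, and $n$ is always large. We put $\iota=\sqrt{-1}$, $\widehat u(\omega)=\int e^{\iota\omega\cdot x}u(x)\,dx$ and
$$\|u\|_{(s)}^2=(2\pi)^{-d}\int(1+|\omega|^2)^s|\widehat u(\omega)|^2\,d\omega .$$
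The norm $\|\cdot\|_q$ refers to functions on $\mathbb R^d$, and $\|\cdot\|_{L^q}$ to random variables. The Hellinger distance is $H(v,w)=\|\sqrt v-\sqrt w\|_2$, and $D(v\|w)=\int v\ln(v/w)$.

Section 2 states the results, Section 3 gives examples, and Section 4 contains the proofs.

## 2 Main results

Fix $s,p>0$, and put $s'=s\wedge1$ and $p'=p\wedge2$. Let $\beta>1/p'$, which ensures that (1) converges for the processes below. Let $A$ exceed a suitable constant $A_0(d,s,p)$.

**Definition 2.1.** Consider the processes (1) with
$$|a_j|\le Aj^{-\beta}\ \ (j\ge1),\qquad \mathbb E|\varepsilon_0|^p\le A,\qquad \mathbb E\,\varepsilon_0=0\ \text{ if }p>1 .$$
The class $\mathcal P_S$ consists of those with $\|\sqrt g\|_{(s)}\le A$. The class $\mathcal P_Q$ consists of those with $\|g\|_{(s)}\le A$ and $\|g\|_\infty\le A$. The minimax risks are
$$\mathcal R_n(S)=\inf_{\widehat S}\sup_{\mathcal P_S}\mathbb E|\widehat S-S(f)|,\qquad \mathcal R_n(Q)=\inf_{\widehat Q}\sup_{\mathcal P_Q}\mathbb E|\widehat Q-Q(f)|,$$
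where the infima are over all functions of $X_1,\dots,X_n$.

For $s=1$, the smoothness condition in $\mathcal P_S$ is a bound on the Fisher information of $g$. Put
$$\kappa=\min\Big\{2s'\Big(\beta-\frac1{p'}\Big),\,1-\frac1{p\beta}\Big\},\qquad \gamma=\Big(1+\frac d{2s}+\frac dp\Big)^{-1},\qquad \rho_n=\begin{cases}n^{-(\kappa\wedge\frac12)},&\kappa\ne\frac12,\\ n^{-1/2}\ln n,&\kappa=\frac12.\end{cases}$$

We estimate $S(f)$ by a two-part description length, in the sense of Barron and Cover (1991). For integers $j,l,k\ge1$, let $\mathcal V_{jlk}$ be the finite set of functions $v$ such that:

- $v$ vanishes outside $[-2^l,2^l)^d$;
- on each cube $2^{-j}(z+[0,1)^d)$, $z\in\mathbb Z^d$, it is a polynomial in $2^jx-z$ of degree at most $k$, with coefficients in $n^{-2}\mathbb Z\cap[-n^2,n^2]$.

Let $q_v$ be the density proportional to $|v(x)|+n^{-1}(1+|x|)^{-d-1}$. Put $\Lambda_{jlk}=\ln\#\mathcal V_{jlk}+j+l+k$ and $L_n(w)=-n^{-1}\sum_{t=1}^n\ln w(X_t)$. The estimator is
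$$\widehat S_n=\inf_{j,l,k}\ \min_{v\in\mathcal V_{jlk}}\Big\{L_n(q_v)+\frac{1+\ln n}{n}\Lambda_{jlk}\Big\}.$$
It does not depend on $s$, $p$, $\beta$ or $A$.

**Theorem 2.1.** *We have*
$$n^{-1/2}+n^{-\kappa}+(n\ln^2n)^{-\gamma}\lesssim\mathcal R_n(S)\le\sup_{\mathcal P_S}\mathbb E|\widehat S_n-S(f)|\lesssim(n^{-1/2}+n^{-\kappa}+n^{-\gamma})\ln^5n .$$
*If $\kappa\wedge\gamma>1/2$, the upper bound improves to $n^{-1/2}$, and*
$$\sup_{\mathcal P_S}\mathbb E|\widehat S_n-L_n(f)|=o(n^{-1/2}).\tag{2}$$
*In this case every process in $\mathcal P_S$ satisfies*
$$\sqrt n\,[\widehat S_n-S(f)]\overset{\mathcal L}{\longrightarrow}N(0,\sigma^2),\qquad \sigma^2=\lim_{n\to\infty}n\operatorname{Var}L_n(f)<\infty .$$

For $Q(f)$ we use the kernel estimator
$$T_n(h)=\frac2{n(n-1)}\sum_{1\le i<j\le n}K_h(X_i-X_j),\qquad K_h=h^{-d}K(\cdot/h).$$
The kernel is symmetric, continuously differentiable and compactly supported, with $0\le1-\widehat K(\omega)\le C|\omega|^{2d}$. One choice is $\widehat K=1-(1-\widehat K_0)^d$, where $K_0$ is a probability density with the first three properties. The bandwidths are
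$$h_j=(2^jn)^{-1/d},\qquad 0\le j\le\log_2(n/\ln^4n).$$

**Theorem 2.2.** *We have*
$$n^{-1/2}+n^{-\kappa}+n^{-\frac{4s}{4s+d}}\lesssim\mathcal R_n(Q)\le\min_j\sup_{\mathcal P_Q}\mathbb E|T_n(h_j)-Q(f)|\lesssim\rho_n+n^{-\frac{4s}{4s+d}} .$$

We select the bandwidth by penalization, as Laurent and Massart (2000) and Laurent (2005) do for projection estimators. Let $\hat\jmath$ maximize
$$T_n(h_j)-\mathrm{pen}_j,\qquad \mathrm{pen}_j=\tau\sqrt{(j+1)2^j/n}.$$

**Theorem 2.3.** *There is a constant $\tau$, depending only on $d$, $K$ and $A$, such that for all $s,p,\beta$,*
$$\sup_{\mathcal P_Q}\mathbb E|T_n(h_{\hat\jmath})-Q(f)|\lesssim\begin{cases}\rho_n,&s\ge d/4,\\ \rho_n+(\sqrt{\ln n}/n)^{4s/(4s+d)},&s<d/4.\end{cases}$$
*The factor $\sqrt{\ln n}$ cannot be removed. More precisely, there is a smooth density $g_*$ such that any estimator with risk $O(n^{-1/2})$ for i.i.d. data from $g_*$ has maximal risk at least $c(\sqrt{\ln n}/n)^{4s/(4s+d)}$ on $\mathcal P_Q$ when $s<d/4$.*

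On $\mathcal P_Q$, the moment condition and the bound on $\|g\|_\infty$ keep $Q(f)$ in a compact subinterval of $(0,\infty)$. Hence $R(f)$ and $Q(f)$ have the same minimax rate. Comparing the exponents with $1/2$ gives the following.

**Corollary 2.1.** *Uniform root-$n$ estimation of $S(f)$ is possible if*
$$\frac d{2s}+\frac dp<1,\qquad p\beta>2,\qquad s'\Big(\beta-\frac1{p'}\Big)>\frac14,$$
*and impossible if one of these inequalities is strictly reversed. The same holds for $Q(f)$ and $R(f)$, with the first inequality replaced by $s\ge d/4$.*

**Remark 2.1.** The short memory results for $Q(f)$ cited above concern a fixed process. They assume a summability condition on $\{a_j\}$ and a bound on the characteristic function of $\varepsilon_0$. The corresponding classes here have $d=1$, $s\le1$, $p=2s$ and $\beta>1/s$, so that $\kappa>1/2$. For $s<1/4$, Sang, Sang and Xu (2018) obtain the rate $n^{-2s/(2s+1)}$ in this setting, and $n^{-4s/(4s+1)}$ under a stronger tail condition. Xiong and Xu (2024) obtain $n^{-3s/(2s+1)}$. For bounded $g$, Theorem 2.2 gives the optimal rate $n^{-4s/(4s+1)}$ uniformly, without the stronger condition.

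**Remark 2.2.** The exponent of $n$ is determined for all parameter values. We do not determine the power of the logarithm for $S(f)$ when $\kappa\wedge\gamma\le1/2$, or for $Q(f)$ when $\kappa=1/2$ and $s\ge d/4$. We make no claim about the cost of computing $\widehat S_n$.

## 3 Examples

**Example 3.1 (Gaussian FARIMA processes).** Let the memory parameter be $d_0<1/2$. Then $\beta=1-d_0$, and $s$ and $p$ may be taken arbitrarily large. In every dimension, $\widehat S_n$ is root-$n$ asymptotically normal when $d_0<1/4$. When $1/4<d_0<1/2$, the error of $T_n(h_{\hat\jmath})$ is $O(n^{2d_0-1})$, and $\widehat S_n$ has the same bound up to logarithms.

**Example 3.2 (Symmetric $\alpha$-stable innovations).** Let $d=1$ and $1<\alpha<2$. Every derivative of $g$ is bounded in modulus by a multiple of $g$, so any $s$ and any $p<\alpha$ are allowed. The central limit theorem for $\widehat S_n$ holds when $\alpha\beta>2$. For $a_j\asymp j^{-\beta}$, this is the usual short memory condition $\sum_j|a_j|^{\alpha/2}<\infty$.

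**Example 3.3 (Rough innovations).** Let $d=1$, $s=1/4$, $p=4$ and $1<\beta<3/2$. The coefficients are summable, and independent data would permit root-$n$ estimation of $Q(f)$. Nevertheless $\mathcal R_n(Q)\asymp n^{-(2\beta-1)/4}$, which is slower than $n^{-1/2}$.

## 4 Proofs

We use the following published results. In (I1) the $\zeta_i$ are independent and centered. Vectors are treated coordinatewise.

**(I1)** For $1\le q\le2$, $\mathbb E|\sum\zeta_i|^q\le2\sum\mathbb E|\zeta_i|^q$ [von Bahr and Esseen (1965)]. For $p>2$ and $y>0$, the Fuk–Nagaev inequality [Nagaev (1979)] states that
$$\mathbb P\Big(\Big|\sum\zeta_i\Big|>y\Big)\le C_py^{-p}\sum\mathbb E|\zeta_i|^p+2\exp\Big(-c_py^2\Big/\sum\mathbb E\zeta_i^2\Big).$$

**(I2)** Suppose martingale differences are bounded by $B$ and their conditional variances sum to at most $V$. Then their sum exceeds $y$ in modulus with probability at most $2\exp\{-y^2/(2V+2By)\}$ [Freedman (1975)].

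**(I3)** Let $\{\xi_t\}$ be stationary, ergodic, centered, square integrable and adapted to a stationary filtration $\{\mathcal F_t\}$. If $\sum_nn^{-3/2}\|\mathbb E(\xi_1+\dots+\xi_n\mid\mathcal F_0)\|_{L^2}<\infty$, then $n^{-1/2}\sum_{t\le n}\xi_t$ has a finite limiting variance and is asymptotically normal with that variance [Maxwell and Woodroofe (2000)].

**(I4)** With $O(k/\ln k)$ independent draws from an unknown distribution on $k$ points, the minimax mean squared error for its entropy stays bounded away from zero [Wu and Yang (2016), Theorem 1].

Let $\mathbb E_t$ be conditional expectation given $\mathcal F_t=\sigma(\varepsilon_i:i\le t)$, with $\mathbb E_{-\infty}=\mathbb E$. For $N\ge1$ put $Z_{t,N}=\sum_{j\ge N}a_j\varepsilon_{t-j}$, and let $g_N$ be the density of $X_t-Z_{t,N}$. It is the convolution of $g$ with a probability measure. The conditional density of $X_t$ given $\mathcal F_{t-N}$ and its time average are
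$$f_{t,N}=g_N(\cdot-Z_{t,N}),\qquad \bar f_N=\frac1n\sum_{t=1}^nf_{t,N}.$$
We write $Z_t=Z_{t,1}$, $f_t=f_{t,1}$, $\bar f=\bar f_1$ and $\bar f_\infty=f$. By (I1), subadditivity when $p\le1$, and Rosenthal's inequality when $p>2$,
$$\mathbb E|Z_{0,N}|^{p'}\lesssim N^{1-p'\beta},\qquad \mathbb E|X_0|^p\lesssim1.\tag{3}$$

Sums over $N$ run over the powers of two in $[1,n]$. Put $N^+=2N$, except that $N^+=\infty$ for the largest one. For an integrable sequence $\xi_t=F(\varepsilon_t,\varepsilon_{t-1},\dots)$, define
$$\Delta_N\xi=\frac1n\sum_{t=1}^n(\mathbb E_{t-N}\xi_t-\mathbb E_{t-N^+}\xi_t).$$
Then
$$\frac1n\sum_{t=1}^n\xi_t-\mathbb E\xi_0=\frac1n\sum_{t=1}^n(\xi_t-\mathbb E_{t-1}\xi_t)+\sum_N\Delta_N\xi.\tag{4}$$

To handle heavy tails we use the norm
$$[\zeta]_N=\inf\big\{\|\zeta'\|_{L^1}+\sqrt{N/n}\,\|\zeta''\|_{L^2}:\ \zeta=\zeta'+\zeta''\big\}.$$
It is monotone in $|\zeta|$ and does not increase under conditional expectation. Truncating $\zeta$ at $(n/N)^{1/q}\|\zeta\|_{L^q}$ gives
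$$[\zeta]_N\le2(N/n)^{1-1/q}\|\zeta\|_{L^q},\qquad1\le q\le2.\tag{5}$$

We begin with four lemmas.

**Lemma 4.1.** *Let $\zeta=\mathbb E_{-N}\xi_0-c$, where $c$ is any constant. Then*
$$\|\Delta_N\xi\|_{L^2}\le\sqrt{2N/n}\,\|\zeta\|_{L^2},\qquad\mathbb E|\Delta_N\xi|\le2[\zeta]_N .$$

**Proof.** Each summand of $n\Delta_N\xi$ has $L^2$ norm at most $\|\zeta\|_{L^2}$. If $N^+=2N$, summands at least $N$ apart are orthogonal. Otherwise $2N>n$. This proves the first bound.

The map $\zeta\mapsto\Delta_N\xi$ is linear on $\mathcal F_{-N}$-measurable variables and has norm at most $2$ on $L^1$. Conditioning on $\mathcal F_{-N}$ shows that $\zeta'$ and $\zeta''$ may be taken $\mathcal F_{-N}$-measurable. The second bound follows. ∎

For $\|u\|_{(s)}\le A$, write $u=\sum_\lambda u_\lambda$ over $\lambda=1,2,4,\dots$. Here $\widehat u_1$ is the restriction of $\widehat u$ to $|\omega|\le1$, and for $\lambda\ge2$, $\widehat u_\lambda$ is its restriction to $\lambda/2<|\omega|\le\lambda$. Then
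$$\sum_\lambda\lambda^{2s}\|u_\lambda\|_2^2\lesssim1,\qquad\|u_\lambda(\cdot-z)-u_\lambda\|_2^2\lesssim(1\wedge|\lambda z|^2)\|u_\lambda\|_2^2.\tag{6}$$
With $\mu$ the law of $Z_{0,N}$, put
$$\Theta_N(u)=\int\|u(\cdot-Z_{0,N})-u(\cdot-z)\|_2^2\,\mu(dz).$$
The squared $L^2$ and Hellinger distances are convex, and convolution with a probability measure does not increase them. Hence
$$\|f_{0,N}-f\|_2^2\le\Theta_N(g),\qquad H^2(f_{0,N},f)\le\Theta_N(\sqrt g).\tag{7}$$

The next lemma is the source of the exponent $\kappa$.

**Lemma 4.2.** *If $\|u\|_{(s)}\le A$, then*
$$\mathbb E\,\Theta_N(u)\lesssim N^{-\kappa},\qquad\sum_N[\Theta_N(u)]_N\lesssim\rho_n .$$
*If $\kappa>1/2$, there is $\kappa'\in(1/2,1)$ such that $\|\Theta_N(u)\|_{L^2}\lesssim N^{-\kappa'}$ for all integers $N\ge1$.*

**Proof.** Let $Y_N=Y_N(\lambda)=1\wedge|\lambda Z_{0,N}|^2$. By (6),
$$\Theta_N(u)\lesssim\sum_\lambda\|u_\lambda\|_2^2\,(Y_N+\mathbb EY_N).$$
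So it suffices to prove the three bounds for $Y_N$ with an extra factor $\lambda^{2s}$. Put $w=\lambda^{1/(\beta-1/p')}$, $x=N/w$ and $m=n/w$. The definition of $\kappa$ gives
$$w^\kappa\le\lambda^{2s},\qquad\kappa\le p'\beta-1\le2\beta-1.$$
By (3), $\mathbb EY_N\lesssim1\wedge x^{1-p'\beta}\le x^{-\kappa}$, which is the first bound.

For the other two we may replace $p$ by $p\wedge4$. Since $1-1/(4\beta)>1/2$, this changes neither $\rho_n$ nor the condition $\kappa>1/2$. We claim that $Y_N\le Y'+Y''$, where $Y',Y''\in[0,1]$ and
$$\|Y'\|_{L^2}\lesssim x^{1-2\beta},\qquad\mathbb E(Y'')^q\lesssim x^{1-p\beta}\quad(q\ge p/2).\tag{8}$$
For $p\le2$, take $Y'=0$ and use (3). For $2<p\le4$, write $|\lambda Z_{0,N}|^2=B'+B''$ with
$$B''=\lambda^2\sum_{j\ge N}\big(|a_j\varepsilon_{-j}|^2-\mathbb E|a_j\varepsilon_{-j}|^2\big).$$
Then $B'$ consists of the mean and the off-diagonal products, so $\|B'\|_{L^2}\lesssim\lambda^2N^{1-2\beta}=x^{1-2\beta}$. By (I1), $\mathbb E|B''|^{p/2}\lesssim\lambda^pN^{1-p\beta}\le x^{1-p\beta}$. Take $Y'=1\wedge|B'|$ and $Y''=1\wedge|B''|$.

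If $\kappa>1/2$, then $p\beta>2$ and so $\kappa\le(p\beta-1)/2$. Thus (8) gives $\|Y_N\|_{L^2}\lesssim x^{-\kappa}$, which is the third bound.

It remains to bound $\sum_N[Y_N]_N$. Since $[Y_N]_N\le\sqrt{N/n}$, this sum is always $O(1)$, which suffices when $m\le1$. Let $m>1$. The terms with $x\le1$ contribute $O(m^{-1/2})$. For $1<x\le m$, (5) and (8) give
$$[Y']_N\lesssim m^{-1/2}x^{3/2-2\beta},\qquad[Y'']_N\lesssim m^{1/q-1}x^{1-p\beta/q}\quad(1\vee\tfrac p2\le q\le2).$$
If $p\beta\ge2$, take $q=2$. If $p\beta<2$, take $q=2$ for $x\le m^{1/(p\beta)}$, and $q=1\vee\frac p2<p\beta$ for larger $x$. Summing the geometric series gives
$$\sum_N[Y_N]_N\lesssim m^{-1/2}+m^{1-2\beta}+m^{1/(p\beta)-1},$$
except that $m^{-1/2}$ becomes $m^{-1/2}\ln(em)$ when $\beta=3/4$ or $p\beta=2$. In those two cases $\kappa\le1/2$. The sum is therefore always $O(w^{\kappa\wedge1/2}\rho_n)$, and hence $O(\lambda^{2s}\rho_n)$. ∎

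**Lemma 4.3.** *Let $r=\kappa\wedge\gamma$. On $\mathcal P_S$ we have $\mathbb E H^2(\bar f,f)\lesssim n^{-r}\ln^4n$.*

**Proof.** Fix $N$, and write $Z=Z_{0,N}$ and $u=\sqrt g$. Put $\varphi(b)=b^2$ for $b\le1$, and $\varphi(b)=b^d$ for $b\ge1$.

**Step 1.** We show that, for $\lambda\ge1$ and $b>0$,
$$\big\{(1\wedge b^2)\,\mathbb P(|\lambda Z|>b)\big\}^{1-r}\{N\varphi(b)\}^r\lesssim\lambda^{2s}.\tag{9}$$
By (3) when $p\le2$, and by (I1) when $p>2$,
$$\mathbb P(|Z|>y)\lesssim1\wedge(N^{1-p\beta}y^{-p})+\exp(-cy^2N^{2\beta-1}).$$
Let $\theta\in\{s,s'\}$ and $a=\min\{2\theta,p(1-r)\}$. Since $r\le\kappa$, we have $a(\beta-1/p)\ge r$ and $\theta(2\beta-1)\ge r$. Therefore
$$\mathbb P(|Z|>y)^{1-r}\lesssim(N^{1-p\beta}y^{-p})^{a/p}+(y^2N^{2\beta-1})^{-\theta}\le N^{-r}(y^{-a}+y^{-2\theta}).$$
Put $y=b/\lambda$. If $b\ge1$, take $\theta=s$. Then $r\le\gamma$ implies $dr\le a\le2s$, so the last bracket is at most $2\lambda^{2s}b^{-dr}$. If $b\le1$, take $\theta=s'$, and the bracket is at most $2\lambda^{2s}b^{-2}$. This proves (9).

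**Step 2.** We reduce the lemma to an approximation problem. Let $\varrho(v,w)=H(v+f,w+f)$. This is a metric, and $H(\bar f,f)\le3\varrho(\bar f,f)$. There are $O(\ln n)$ values of $N$, so it suffices to prove
$$\mathbb E\varrho^2(\bar f_N,\bar f_{N^+})\lesssim n^{-r}\ln^2n.\tag{10}$$
Let $\mu_1$ be the empirical measure of $Z_{1,N},\dots,Z_{n,N}$. Let $\mu_2$ be the average of the conditional laws of $Z_{t,N}$ given $\mathcal F_{t-N^+}$. Both have expectation $\mu$. Since $\bar f_N=g_N*\mu_1$, $\bar f_{N^+}=g_N*\mu_2$ and $f=g_N*\mu$,
$$\varrho(\bar f_N,\bar f_{N^+})\le H\big(g*(\mu_1+\mu),\,g*(\mu_2+\mu)\big).$$
Let $V_z$ be a real function that approximates $u(\cdot-z)$. For any finite measure $\nu$, the triangle inequality in $L^2(\nu)$ gives
$$H^2\Big(g*\nu,\int V_z^2\,\nu(dz)\Big)\le\int\|u(\cdot-z)-V_z\|_2^2\,\nu(dz).$$
Make this replacement for $\nu=\mu_1+\mu$ and for $\nu=\mu_2+\mu$. The squared Hellinger distance between the two new functions is at most
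$$\int\frac{\{\int V_z(x)^2(\mu_1-\mu_2)(dz)\}^2}{\mathbb EV_Z(x)^2}\,dx .$$
By Lemma 4.1 with $\xi_t=V_{Z_{t,N}}(x)^2$, the numerator has mean at most
$$\frac{2N}n\operatorname{Var}V_Z(x)^2\le\frac{16N}n\sup_z|V_z(x)-u(x)|^2\;\mathbb EV_Z(x)^2 .$$
Consequently,
$$\mathbb E\varrho^2(\bar f_N,\bar f_{N^+})\lesssim\mathbb E\|u(\cdot-Z)-V_Z\|_2^2+\frac Nn\Big\|\sup_z|V_z-u|\Big\|_2^2.\tag{11}$$

**Step 3.** We choose $V_z$. Define $b_\lambda$ by $N\varphi(b_\lambda)=\lambda^{2s}n^{1-r}$, so that $b_\lambda\ge n^{-1/2}$. Put
$$V_z=u+\sum_{\lambda\le n^{1/(2s)}}\{u_\lambda(\cdot-z)-u_\lambda\}\mathbf 1\{|\lambda z|\le b_\lambda\}.$$
We have
$$\Big\|\sup_{|\lambda z|\le b}|u_\lambda(\cdot-z)-u_\lambda|\Big\|_2^2\lesssim\varphi(b)\|u_\lambda\|_2^2 .$$
To see this, rescale to $\lambda=1$ and write $u_1=u_1*\chi$, where $\chi$ is a Schwartz function with $\widehat\chi=1$ on the unit ball. For $b\le1$, the function $\sup_{|z|\le b}|\chi(\cdot-z)-\chi|$ has integral $O(b)$, and Young's inequality applies. For $b>1$, cover the ball of radius $b$ by $O(b^d)$ unit balls.

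The sum defining $V_z$ has $O(\ln n)$ terms, and $\|u_\lambda\|_2\lesssim\lambda^{-s}$. Hence the second term of (11) is $O(n^{-r}\ln^2n)$.

For $b\ge b_\lambda$, (9) gives $(1\wedge b^2)\mathbb P(|\lambda Z|>b)\lesssim\lambda^{2s}n^{-r}$. Sum this over $b=b_\lambda,2b_\lambda,\dots$, stopping at the first value that is at least one. We obtain
$$\mathbb E\big[(1\wedge|\lambda Z|^2)\mathbf 1\{|\lambda Z|>b_\lambda\}\big]\lesssim\lambda^{2s}n^{-r}\ln n .$$
By orthogonality and (6), the first term of (11) is $O(n^{-r}\ln n+n^{-1})$. This proves (10). ∎

On $\mathcal P_S$, fix $\eta\in(0,1/2)$ so small that $2\eta(d+1)\le p$ and
$$\int g^{1+2\eta}+\int f^{1-2\eta}\lesssim1.\tag{12}$$
The first bound follows from the Sobolev embedding, and the second from Hölder's inequality and (3). The first bound passes to every mixture of translates of $g$. It follows that $\|\ln f(X_0)\|_{L^4}\lesssim1$ and $-C\le S(g_N)\le S(f)\le C$.

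**Lemma 4.4.** *On $\mathcal P_S$, let $v$ be a random mixture of translates of $g$ with $\mathbb Ev=f$. Let $m$ be large, and let $w$ be a density with $\int fw^{-2\eta}\lesssim m$. Put*
$$\alpha=1+\frac1{\ln m},\qquad D_\alpha(v\|w)=\frac{\int v^\alpha w^{1-\alpha}-1}{\alpha-1}.$$
*Then $D(v\|w)\le D_\alpha(v\|w)\le C H^2(v,w)\ln m+\Xi$, where $\Xi\ge0$ and $\mathbb E\,\Xi\lesssim m^{-3}$.*

**Proof.** The first inequality follows from $\ln x\le(x^{\alpha-1}-1)/(\alpha-1)$. Let $T=m^{10/\eta}$, so that $T^{\alpha-1}=e^{10/\eta}$. For large $m$ we have $\alpha\le1+\eta/2$. Treating $x\le4$, $4<x\le T$ and $x>T$ separately gives
$$x^\alpha-1-\alpha(x-1)\le9T^{\alpha-1}(\sqrt x-1)^2+T^{-\eta/2}x^{1+\eta}.$$
Put $x=v/w$, integrate against $w$, and divide by $\alpha-1$. Finally, $T^{-\eta/2}=m^{-5}$, and
$$\mathbb E\int v^{1+\eta}w^{-\eta}\le\Big(\int g^{1+2\eta}\Big)^{1/2}\Big(\int fw^{-2\eta}\Big)^{1/2}\lesssim m^{1/2}.\qquad∎$$

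### Proof of the upper bounds and the limit theorem in Theorem 2.1

**Step 1.** We find a good density in the list. Choose $2^{-j}\asymp n^{-\gamma/(2s)}$, $2^l\asymp n^{\gamma/p}$ and $k=2\lceil s\rceil$. Let $\Pi$ be the orthogonal projection onto the functions that are polynomials of degree at most $\lceil s\rceil$ on each dyadic cube of side $2^{-j}$. The Bramble–Hilbert lemma and interpolation give $\|u-\Pi u\|_2\lesssim2^{-js}\|u\|_{(s)}$. Put
$$v_0=\mathbb E\big[\{\Pi[\sqrt g(\cdot-Z_0)]\}^2\big]\,\mathbf 1_{[-2^l,2^l)^d}.$$
By the triangle inequality in $L^2(\mathbb P)$ and (3),
$$H^2(v_0,f)\lesssim2^{-2js}+2^{-lp}\lesssim n^{-\gamma}.$$
Since $v_0\ge0$ and $\int v_0\le1$, its local polynomial coefficients are $O(2^{jd})=O(n)$. Its support has volume $O(n)$. Rounding the coefficients therefore produces $v\in\mathcal V_{jlk}$ with $\|v-v_0\|_1\lesssim1/n$. The density $q_*=q_v$ satisfies
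$$H^2(f,q_*)\lesssim n^{-\gamma},\qquad n^{-1}(1+|x|)^{-d-1}\lesssim q_*(x)\lesssim n .$$
In particular, $\int fq_*^{-2\eta}\lesssim n$ and $\|\ln q_*(X_0)\|_{L^4}\lesssim\ln n$. Also $\Lambda_{jlk}\lesssim2^{(j+l)d}\ln n\lesssim n^{1-\gamma}\ln n$. Hence
$$\widehat S_n\le L_n(q_*)+Cn^{-\gamma}\ln^2n.\tag{13}$$

**Step 2.** We bound $\widehat S_n$ from below. Let $\alpha=1+1/\ln n$ and $\vartheta=1-1/\alpha=1/(1+\ln n)$. Define
$$W=\sum_{j,l,k}\ \sum_{v\in\mathcal V_{jlk}}e^{-\Lambda_{jlk}}\prod_{t=1}^n\frac{(q_v/f)^\vartheta(X_t)}{\int(q_v/f)^\vartheta f_t}.$$
Each product has mean one and the weights sum to less than one, so $\mathbb EW\le1$. By the arithmetic–geometric mean inequality and Hölder's inequality,
$$\prod_{t=1}^n\int(q_v/f)^\vartheta f_t\le\Big(\int(q_v/f)^\vartheta\bar f\Big)^n\le\Big(\int\bar f^\alpha f^{1-\alpha}\Big)^{n/\alpha}\le e^{n\vartheta D_\alpha(\bar f\|f)}.$$
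Every summand of $W$ is at most $W$. Taking logarithms and using $\ln W\le W$, we get
$$\widehat S_n\ge L_n(f)-D_\alpha(\bar f\|f)-\frac{1+\ln n}nW.\tag{14}$$
By Lemmas 4.3 and 4.4, the two subtracted terms have mean $O(n^{-(\kappa\wedge\gamma)}\ln^5n)$.

**Step 3.** We estimate $L_n(w)$ for $w\in\{f,q_*\}$. Let $\xi_t=-\ln w(X_t)$. Entropy is invariant under translation, so
$$\mathbb E_{-N}\xi_0=S(g_N)+D(f_{0,N}\|w),\tag{15}$$
and the first term is a constant. Write $\Theta_N=\Theta_N(\sqrt g)$. By Lemma 4.4 with $m=n$ and (7),
$$D(f_{0,N}\|w)\lesssim(\Theta_N+n^{-\gamma})\ln n+\Xi .$$
Lemma 4.1 then gives
$$\mathbb E|\Delta_N\xi|\lesssim\big([\Theta_N]_N+\sqrt{N/n}\;n^{-\gamma}\big)\ln n+n^{-3}.\tag{16}$$
The martingale in (4) has $L^2$ norm $O(n^{-1/2}\ln n)$. By Lemma 4.4 with $v=f$, the bias $\mathbb E\xi_0-S(f)=D(f\|w)$ is $O(n^{-\gamma}\ln n)$. Lemma 4.2 now yields
$$\mathbb E|L_n(w)-S(f)|\lesssim(\rho_n+n^{-\gamma})\ln n.$$
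Together with (13) and (14), this proves the general upper bound.

**Step 4.** We prove (2). Suppose $\kappa\wedge\gamma>1/2$, and now let $\xi_t=\ln(f/q_*)(X_t)$. By (13) and (14), it suffices to show that $\mathbb E|n^{-1}\sum_t\xi_t|=o(n^{-1/2})$.

We have $0\le\mathbb E\xi_0\lesssim n^{-\gamma}\ln n$. The negative part of $\xi_0$ has mean at most $\|f-q_*\|_1\lesssim n^{-\gamma/2}$. Thus
$$\|\xi_0\|_{L^2}\le\|\xi_0\|_{L^1}^{1/3}\|\xi_0\|_{L^4}^{2/3}\lesssim n^{-1/12}.$$
By Lemma 4.1, the martingale in (4) and the terms with $N\le n^{1/12}$ contribute $O(n^{-1/2-1/24})$. For the remaining terms, apply (16) to both $f$ and $q_*$, and use $[\Theta_N]_N\lesssim n^{-1/2}N^{1/2-\kappa'}$. Their total is at most
$$C\Big(n^{-1/2}\sum_{N>n^{1/12}}N^{1/2-\kappa'}+n^{-\gamma}\Big)\ln n=o(n^{-1/2}).$$

**Step 5.** We prove the central limit theorem. Let $\xi_t=-\ln f(X_t)$. For large $N$, Lemma 4.4 with $m=N$ gives
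$$D(f_{0,N}\|f)\le C\Theta_N\ln N+\Xi,\qquad\mathbb E\,\Xi\lesssim N^{-3}.$$
We may assume $\Xi\le D(f_{0,N}\|f)$. By (15), $\|\Xi\|_{L^4}\lesssim1$, and so $\|\Xi\|_{L^2}\lesssim N^{-1}$. Therefore
$$\|\mathbb E_{-N}\xi_0-\mathbb E\xi_0\|_{L^2}\lesssim N^{-\kappa'}\ln(2N),\qquad N\ge1 .$$
Since $\kappa'>1/2$, (4) and Lemma 4.1 give $\|L_n(f)-S(f)\|_{L^2}\lesssim n^{-1/2}$, and the condition of (I3) holds. Combining these facts with (2) finishes the proof. ∎

### Proof of the upper bounds in Theorems 2.2 and 2.3

Replacing $s$ by $s\wedge d$ enlarges the class and leaves the order of the bounds unchanged. So we assume $s\le d$. We write $\langle\nu,v\rangle=\int v\,d\nu$, and identify densities with measures.

**Step 1.** We compare $Q(\bar f)$ with $Q(f)$. Apply Lemma 4.1 to $\xi_t=f_t(x)$ and integrate over $x$. With (7) and Lemma 4.2, and since $\kappa<1$, this gives
$$\big(\mathbb E\|\bar f-f\|_2^2\big)^{1/2}\lesssim\sum_N\sqrt{N/n}\,N^{-\kappa/2}\lesssim n^{-\kappa/2}.\tag{17}$$
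For $\xi_t=2f(X_t)$, translation invariance gives
$$\mathbb E_{-N}\xi_0=Q(g_N)+Q(f)-\|f_{0,N}-f\|_2^2 .$$
By the same two lemmas, $2\langle\bar f-f,f\rangle=\sum_N\Delta_N\xi$ has $L^1$ norm $O(\rho_n)$. As $Q(\bar f)-Q(f)=2\langle\bar f-f,f\rangle+\|\bar f-f\|_2^2$, we obtain
$$\mathbb E|Q(\bar f)-Q(f)|\lesssim\rho_n.\tag{18}$$

**Step 2.** We decompose the estimator. Let $M_t=\delta_{X_t}-f_t$ and $M=\sum_{t=1}^nM_t$. Put
$$B_t=K_h*(M_1+\dots+M_t),\qquad U_h=2\sum_{t=2}^n\langle M_t,B_{t-1}\rangle .$$
Since $\|K_h*f_t\|_\infty\lesssim1$, expanding $\delta_{X_t}=f_t+M_t$ gives
$$T_n(h)=\langle\bar f,K_h*\bar f\rangle+\frac2n\langle M,K_h*\bar f\rangle+\frac{U_h}{n(n-1)}+O(n^{-1}),\tag{19}$$
uniformly in $h$. The Fourier transform of $\bar f$ is bounded in modulus by $|\widehat g|$. Plancherel's theorem therefore gives
$$0\le Q(\bar f)-\langle\bar f,K_h*\bar f\rangle\lesssim h^{2s}.\tag{20}$$

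**Step 3.** We show that
$$\mathbb E\max_j|\langle M,K_{h_j}*\bar f\rangle|\lesssim\sqrt n.\tag{21}$$
Let $b=(\ln n)^{-1/s}$ and $\psi_h=K_h*(g-K_b*g)$. Then
$$K_h*\bar f=K_b*f+K_b*(K_h*\bar f-f)+\frac1n\sum_{t=1}^n\psi_h(\cdot-Z_t).$$
The first term contributes a martingale with bounded increments that does not depend on $h$. The second contributes at most $C\|K_b*M\|_2(\|\bar f-f\|_2+h_0^s)$. This has mean $o(\sqrt n)$, by (17) and $\mathbb E\|K_b*M\|_2^2\lesssim nb^{-d}$.

For the third term, we have
$$\|\psi_h\|_\infty\lesssim1,\qquad\|\psi_h\|_2\lesssim1/\ln n,\qquad\|\nabla\psi_h\|_\infty\lesssim n^2 .$$
For fixed $z$, the martingale $\langle M,\psi_h(\cdot-z)\rangle$ has total conditional variance $O(n/\ln^2n)$, because $f_t\le A$. By (I2), it exceeds $\sqrt n$ in modulus with probability at most $2e^{-c\ln^2n}$.

Take a union bound over $j$ and over an $n^{-3}$-net of the ball $|z|\le n^{2/p'}$. By (3), this ball contains $Z_1,\dots,Z_n$ with probability $1-O(1/n)$. So the third contribution is $O(\sqrt n)$ for all $j$ outside an event of probability $O(1/n)$. It is always $O(n)$. This proves (21).

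**Step 4.** We bound $U_h$. Let $m=h^{-d}\in[n,n^2/\ln^4n]$. Partition $\mathbb R^d$ into cubes $I$ of side $h$, and let $\nu_I$ count the observations in $I$. Given the past, each cube has probability at most $A/n$. With $k=\lceil\ln n\rceil$,
$$\mathbb P(\max_I\nu_I>k)\le\binom n{k+1}(A/n)^k\lesssim n^{-10}.$$
Let $C_t$ count the $i<t$ for which $X_i$ and $X_t$ lie in the same cube. Then $\mathbb E_{t-1}C_t\le A$ and $\sum_I\nu_I^2=n+2\sum_tC_t$. Apply (I2) to the conditionally centered variables $C_t\wedge k$. This gives an event $\Omega_h$, of probability $1-O(n^{-10})$, on which $\max_I\nu_I\le k$ and $\sum_I\nu_I^2\lesssim n$.

Since $K$ has compact support, on $\Omega_h$ we have, for all $t\le n$,
$$\|B_t\|_\infty\le Cm\ln n,\qquad\|B_t\|_2^2\le Cmn .$$
In the sum defining $U_h$, keep the $t$-th term only if $B_{t-1}$ satisfies these two bounds. The result is a martingale that equals $U_h$ on $\Omega_h$. Its increments are $O(m\ln n)$ and its total conditional variance is $O(mn^2)$. By (I2),
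$$\mathbb P\big(|U_h|>yn\sqrt m,\ \Omega_h\big)\le2\exp\Big(-\frac{cy^2}{1+y/\ln n}\Big),\tag{22}$$
where $c$ depends only on $d$, $K$ and $A$. Also $|U_h|\lesssim n^4$ always. Integrating (22) gives $\mathbb E|U_h|\lesssim n\sqrt m$.

With (18)–(21), we conclude that
$$\mathbb E|T_n(h_j)-Q(f)|\lesssim\rho_n+h_j^{2s}+n^{-1}h_j^{-d/2}.$$
Take $j=0$ if $s\ge d/4$, and $h_j\asymp n^{-2/(4s+d)}$ otherwise. This proves the upper bound in Theorem 2.2.

**Step 5.** We treat the selected bandwidth. For $y\ge\sqrt{j+1}$, the right side of (22) is at most $2\exp(-cy\sqrt{j+1}/2)$. Hence, for $\tau\ge4$,
$$\mathbb E\Big(\frac{|U_{h_j}|}{n(n-1)}-\frac{\mathrm{pen}_j}2\Big)_+\lesssim\sqrt{2^j/n}\;e^{-c\tau(j+1)/8}+n^{-8}.$$
For large $\tau$, these bounds sum to $O(n^{-1/2})$. By (19) and (21), the variable
$$\Gamma=\max_j\big(|T_n(h_j)-\langle\bar f,K_{h_j}*\bar f\rangle|-\tfrac12\mathrm{pen}_j\big)_+$$
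has mean $O(n^{-1/2})$. By (20) and the definition of $\hat\jmath$, for every $j$,
$$\mathrm{pen}_{\hat\jmath}-Ch_j^{2s}-\tfrac32\mathrm{pen}_j-\Gamma\le T_n(h_{\hat\jmath})-Q(\bar f)\le\tfrac12\mathrm{pen}_{\hat\jmath}+\Gamma .$$
Comparing the two ends bounds $\mathrm{pen}_{\hat\jmath}$, and therefore
$$|T_n(h_{\hat\jmath})-Q(\bar f)|\lesssim h_j^{2s}+\mathrm{pen}_j+\Gamma .$$
Take $j=0$ if $s\ge d/4$, and $h_j\asymp(\sqrt{\ln n}/n)^{2/(4s+d)}$ otherwise. Then use (18). ∎

### Proof of the lower bounds

We use Le Cam's method. If the laws of the sample under two hypotheses have total variation distance bounded away from one, then the minimax risk is at least a constant times the gap between the two values of the functional. Steps 1 and 2 apply standard constructions for independent data. Steps 3–5 produce the term $n^{-\kappa}$.

Fix an even density $g_*$, supported in $\{|x|\le1/2\}$, such that $\sqrt{g_*}$ is smooth and equals a positive constant near zero. The Sobolev bounds below follow by interpolation between integer orders.

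**Step 1.** We treat the parametric term and the nonparametric term for $Q$. Independent samples from $N(0,I)$ and $N(0,(1+n^{-1/2})I)$ give the bound $n^{-1/2}$ for both functionals.

Let $\chi\ne0$ be smooth, compactly supported in $(0,1)^d$, and orthogonal to affine functions. Place $\asymp h^{-d}$ disjoint cubes $x_i+[0,h)^d$ in the region near zero where $g_*$ is constant. For signs $\theta_i$ put
$$g_\theta=g_*+h^s\sum_i\theta_i\chi((\cdot-x_i)/h).$$
The i.i.d. processes with these densities belong to $\mathcal P_Q$. The difference $\delta=Q(g_\theta)-Q(g_*)\asymp h^{2s}$ does not depend on $\theta$. Under $g_*^{\otimes n}$, the likelihood ratio of the uniform mixture of the $g_\theta^{\otimes n}$ has second moment
$$\mathbb E\Big(1+ch^{2s+d}\sum_i\theta_i\theta_i'\Big)^n\le\exp(Cn^2h^{4s+d}),$$
where all the signs are independent and uniform. Taking $h=n^{-2/(4s+d)}$ gives $\mathcal R_n(Q)\gtrsim n^{-4s/(4s+d)}$.

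For Theorem 2.3, let $s<d/4$ and $h=(c_0\sqrt{\ln n}/n)^{2/(4s+d)}$. The second moment is then at most $n^{Cc_0^2}$. If $\widehat Q$ has risk $O(n^{-1/2})$ at $g_*$, the event $|\widehat Q-Q(g_*)|>\delta/2$ has probability $O(n^{-c'})$ under $g_*$, where $c'>0$ does not depend on $c_0$. For small $c_0$, the Cauchy–Schwarz inequality shows that its probability under the mixture tends to zero. Hence the risk at some $g_\theta$ is at least $\delta/4$.

**Step 2.** We treat the nonparametric term for $S$. Let $\delta=(n\ln^2n)^{-\gamma}$ and $h=\delta^{1/(2s)}$. Choose
$$k\asymp(\delta^{-1/p}/h)^d=\delta n\ln^2n$$
points $x_i$ with $2\le|x_i|\le\delta^{-1/p}$, such that the $2k$ points $\pm x_i$ are $2h$-separated. For a probability vector $\pi$ put
$$g_\pi=(1-\delta)g_*+\frac\delta2\sum_{i=1}^k\sum_\pm\pi_ih^{-d}g_*((\cdot\pm x_i)/h).$$
The supports are disjoint. So the i.i.d. process with density $g_\pi$ belongs to $\mathcal P_S$, and $S(g_\pi)$ equals a known constant plus $\delta$ times the entropy of $\pi$.

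With probability tending to one, $n$ observations from $g_\pi$ can be generated from $\lceil2n\delta\rceil$ draws from $\pi$. Suppose some estimator has maximal risk at most $c_0\delta$. It then estimates the entropy of $\pi$ to within $4c_0$ with probability at least $2/3$. Take the median of $\lceil\ln k\rceil$ independent repetitions, and clip it to $[0,\ln k]$. This uses $O(k/\ln k)$ draws and has mean squared error at most $16c_0^2+o(1)$. By (I4), $c_0$ is bounded away from zero.

**Step 3.** We prepare a bound on the gap. Suppose two marginal densities satisfy $f^1=f^0*\nu$ for a probability measure $\nu$, and $\|f^0\|_\infty\lesssim1$. For bounded densities, $D(v\|w)\ge H^2(v,w)\gtrsim\|v-w\|_2^2$. Hence
$$S(f^1)-S(f^0)=\int D(f^0(\cdot-y)\|f^1)\,\nu(dy)\gtrsim Q(f^0)-Q(f^1)=(2\pi)^{-d}\int|\widehat{f^0}|^2(1-|\widehat\nu|^2).$$

Let $G$ be either $g_*$ or the standard normal density. Put $G_1=G$. When $s<1$ and $\lambda$ is large, let $G_\lambda$ be the density proportional to $G(x)(1+\lambda^{-s}\cos\lambda x_1)$. Uniformly in $\lambda$, the following hold.

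- $G_\lambda$ is even and $G_\lambda\asymp G$. Hence $-\ln\widehat G_\lambda(\omega)\asymp|\omega|^2$ near zero.
- The modulation changes $G$ and $\sqrt G$ by $O(\lambda^{-s})$ in $L^2$, and their gradients by $O(\lambda^{1-s})$. Hence $\|G_\lambda\|_{(s)}+\|\sqrt{G_\lambda}\|_{(s)}\lesssim1$.
- $\widehat G_\lambda\gtrsim\lambda^{-s}$ on the ball $\mathcal B=\{|\omega-\lambda e_1|\le1/2\}$, where $e_1$ is the first unit vector.

Let $f^0$ come from innovations with density $G_\lambda$ and coefficients that are multiples of the identity. Assume $\lambda\max_j|a_j|\to0$ and $\lambda^2\sum_j|a_j|^2\lesssim1$. Then $\widehat{f^0}\gtrsim\lambda^{-s}$ on $\mathcal B$. So both gaps are at least
$$c\lambda^{-2s}\inf_{\mathcal B}(1-|\widehat\nu|^2).\tag{23}$$

**Step 4.** We use rare large innovations. Take $G=g_*$ and one of the choices
$$\text{(a)}\ \ \lambda=1,\ N=\lfloor n^{1/(p\beta)}\rfloor;\qquad\text{(b)}\ \ \lambda=n^{\beta-1/p},\ N=n,\ \text{ when }p<2\text{ and }s<1 .$$
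Let $b=n^{-1/p}/\lambda$. Put $a_j=bI$ for $1\le j\le N$, and $a_j=0$ for $j>N$. In both cases $b\le N^{-\beta}$, $N\le n$, $\lambda b\to0$ and $\lambda^2b^2N\le1$.

Under the first hypothesis the innovations have density $G_\lambda$. Under the second, each also receives an independent jump, equal to $\pm n^{1/p}e_1$ with probability $1/(8n)$ for each sign, and zero otherwise. The new innovation density is a mixture of three translates of $G_\lambda$ with disjoint supports, and its $p$-th moment is bounded. Thus both processes lie in $\mathcal P_S\cap\mathcal P_Q$.

The sample involves at most $2n$ innovations, so the total variation distance is at most $1/2$. The jumps give $f^1=f^0*\nu$, with
$$|\widehat\nu(\omega)|\le\Big(1-\frac{1-\cos(\omega_1/\lambda)}{4n}\Big)^N .$$
On $\mathcal B$ we have $\omega_1/\lambda\in[1/2,3/2]$, so (23) is at least $c\lambda^{-2s}N/n$. Choice (a) gives $n^{-(1-1/(p\beta))}$ for every $p$, and choice (b) gives $n^{-2s(\beta-1/p)}$. If $p<2$ and $s\ge1$, then $\kappa=1-1/(p\beta)$, because $\beta>1/2$. So the bound $n^{-\kappa}$ is proved for $p<2$.

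**Step 5.** For $p\ge2$ it remains to obtain $n^{-s'(2\beta-1)}$. We use a hidden autoregression. Let $G$ be standard normal and $b=c_1n^{-\beta}$. Take $\lambda=1$ if $s\ge1$, and $\lambda=1/(b\sqrt n)$ if $s<1$. Both hypotheses have innovation density $G_\lambda$ and coefficients
$$a_1=\dots=a_n=0,\qquad a_{n+1+i}=b\theta^iI\quad(i\ge0).$$
The first has $\theta=\theta_0=e^{-2/n}$ and the second has $\theta=\theta_1=e^{-1/n}$. For small $c_1$, both processes lie in $\mathcal P_S\cap\mathcal P_Q$.

Since $\theta_0=\theta_1^2$, we have $f^1=f^0*\nu$, where $\nu$ is the law of $b\sum_{i\ge0}\theta_1^{2i+1}\varepsilon_i$. On $\mathcal B$, $1-|\widehat\nu|^2\gtrsim\lambda^2b^2n$. Hence (23) is at least $cn^{-s'(2\beta-1)}$.

We now bound the distance between the laws. We have $X_t=\varepsilon_t+Z_t$, where $(Z_1,\dots,Z_n)$ is independent of $(\varepsilon_1,\dots,\varepsilon_n)$ and
$$Z_t=\theta Z_{t-1}+b\varepsilon_{t-n-1}.$$
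Let $\widetilde Z_t$ be the same stationary autoregression driven by standard normal vectors. Its coordinate variances $v_i=b^2/(1-\theta_i^2)$ are both of order $nb^2$. The Kullback–Leibler divergence between the two laws of $(\widetilde Z_1,\dots,\widetilde Z_n)$ is therefore
$$O(1)+\frac{(n-1)d(\theta_0-\theta_1)^2v_0}{2b^2}=O(1).$$
It follows that the two laws of $(\varepsilon_t+\widetilde Z_t)_{1\le t\le n}$ have total variation distance bounded away from one. If $s\ge1$, the innovations are normal and the proof is complete.

Let $s<1$. We show that replacing $Z$ by $\widetilde Z$ changes each law by $o(1)$. Direct calculation gives
$$\|G_\lambda-G\|_1\lesssim\lambda^{-s},\qquad\|(G_\lambda-G)*G\|_1\lesssim e^{-\lambda^2/4}.$$
By the binomial expansion, $\|G_\lambda^{*k}-G^{*k}\|_1\le n^{-2}$ for a large fixed $k$.

Divide the innovations with negative indices into blocks of length $k$. Couple each block, independently of the others, with a standard normal block so that the two block sums agree with probability at least $1-n^{-2}$. Fourth moments are bounded, so the difference of the two sums has second moment $O(1/n)$.

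The blocks contribute independent centered terms to $Z_t-\widetilde Z_t$. Within a block the weights vary by a factor $1+O(1/n)$. Thus a complete block whose first weight is $b\theta^i$ contributes variance $O(b^2\theta^{2i}/n)$. At most one block is incomplete, and it contributes $O(b^2)$. Summing gives $\mathbb E|Z_t-\widetilde Z_t|^2\lesssim b^2$.

The squared Hellinger distance is convex, and is subadditive over products. So its value for the laws of $(\varepsilon_t+Z_t)_{1\le t\le n}$ and $(\varepsilon_t+\widetilde Z_t)_{1\le t\le n}$ is at most
$$\sum_{t=1}^n\mathbb E|Z_t-\widetilde Z_t|^2\,\|\nabla\sqrt{G_\lambda}\|_2^2\lesssim nb^2\lambda^{2-2s}=\lambda^{-2s}\longrightarrow0 .$$
The two sample laws therefore have total variation distance bounded away from one. This proves the remaining lower bound. ∎
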